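\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\KR}{\mathsf{W}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title[Cyclicity criteria]{Cyclicity criteria for tensor products over quantum affine superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a tensor product of Kirillov--Reshetikhin modules over the quantum affine superalgebra of $\mathfrak{gl}(M,N)$ is of highest $\ell$-weight, and when it is simple. The nodes, the levels and the order of the factors are arbitrary, and the continuous family at the odd node is included. This follows from two results on general finite-dimensional simple modules. If one of two such modules is real, cyclicity of their tensor product can be read off from $q$-characters. Cyclicity of a longer product can be tested on pairs whenever at most two factors are non-real.
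\end{abstract}
\maketitle

\section{Introduction}
Fix positive integers $M,N$ and an element $q\in\BC^\times$ of infinite order. Put $\Glie=\mathfrak{gl}(M,N)$, and write $U$ for the quantum affine superalgebra $U_q(\widehat\Glie)$. A tensor product of finite-dimensional simple $U$-modules is called \emph{cyclic} if it is generated by the tensor product of their highest $\ell$-weight vectors. Our aim is to give necessary and sufficient conditions for cyclicity.

\subsection{Background}
For quantum affine algebras, sufficient conditions go back to Chari \cite{Ch} and Kashiwara \cite{Ka}, among others. Hernandez \cite{H1,H2} showed that simplicity and cyclicity can be tested on pairs of factors. For $p$-adic general linear groups, Gurevich--M\'inguez \cite{GM} proved a pairwise criterion when all factors except the last two are real. Here a simple module $V$ is \emph{real} if $V\otimes V$ is simple.

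In the super case, H.~Zhang \cite[Theorem 5.2]{Z2} gave a sufficient condition for fundamental modules attached to a single node. In \cite{Z3} he computed the denominators of $R$-matrices between fundamental modules and proved the pairwise criterion for their simplicity. He also extended the cyclicity condition to different nodes, provided that the positive fundamental modules precede the negative ones. Other orders were reduced there to an open question, and the problem was posed for arbitrary simple modules. A sufficient condition for Kirillov--Reshetikhin modules of higher level is given in \cite{Z4}.

Kwon--Lee \cite{KL} related polynomial modules to the non-graded theory by super duality, and Lee \cite{Lee} studied $q$-characters and denominators for fundamental modules of both signs. For the super Yangian, Futorny--Li--Zhang \cite{FLZ} recently obtained a simplicity criterion for tensor products of covariant evaluation modules.

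\subsection{Main results}
Put $\kappa=M+N$ and $I_0=\{1,\dots,\kappa-1\}$. Set $\sigma_i=i$ for $i\le M$ and $\sigma_i=2M-i$ for $i\ge M$. Up to one-dimensional factors, a simple module $V$ is determined by rational functions $f_i^V(z)$, $i\in I_0$; see \S\ref{ss:modules}.

For $r\in I_0$ and distinct $a,b\in\BC^\times$, let $\KR^{(r)}(a,b)$ denote a simple module for which $f_r$ is a constant multiple of $\frac{1-za}{1-zb}$ and the other $f_i$ are constant. Its \emph{level} is the non-zero integer $k$ with $b=aq^{2k}$; if there is no such integer, the level is $k=+\infty$. The module is finite-dimensional exactly when
\[
r<M \text{ and } 0<k<\infty,\qquad\text{or } r=M,\qquad\text{or } r>M \text{ and } k<0 .
\]
We call all these modules \emph{Kirillov--Reshetikhin modules}. The module $W^{(r)}_{k,a}$ of \cite{Z2} is $\KR^{(r)}(aq^{-2k},a)$ if $r\le M$, and $\KR^{(r)}(a,aq^{-2k})$ if $r>M$.

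For $r,s\in I_0$ write $r\wedge s=\min(r,s)$ and $r\vee s=\max(r,s)$. Let $C_{rs}$ be the set of integers $c$ such that
\[
c>-(r\wedge s)\ \text{ if } r\wedge s\le M,\qquad\text{and}\qquad c<\kappa-(r\vee s)\ \text{ if } r\vee s\ge M .
\]
For a level $k$, put $C(k)=\{c\in\BZ: c<k\}$ if $k>0$, and $C(k)=\{c\in\BZ:c>k\}$ if $k<0$.

\begin{thm}\label{thm:KR}
For $1\le i\le n$ let $V_i=\KR^{(r_i)}(a_i,b_i)$ be a Kirillov--Reshetikhin module of level $k_i$. Then $V_1\otimes\dots\otimes V_n$ is cyclic if and only if
\begin{equation}\label{eq:main}
\frac{b_i}{a_j}\notin\Big\{q^{2(c+\sigma_{r_j}-\sigma_{r_i\vee r_j})}\ :\ c\in C_{r_ir_j}\cap C(k_i)\cap C(k_j)\Big\}
\end{equation}
for all $i<j$. It is simple if and only if \eqref{eq:main} holds for all $i\ne j$.
\end{thm}

For fundamental modules at one node, \eqref{eq:main} is the hypothesis of \cite[Theorem 5.2]{Z2}, which is therefore also necessary. For a positive and a negative fundamental module, only $c=0$ occurs, and no assumption on the order of the signs is needed.

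Theorem \ref{thm:KR} comes from two general results. The monomials of the normalized $q$-character of a simple module $W$ are products $\prod A_{i,p}^{-1}$. We record each of them as a formal sum $\mu$ of pairs $(i,p)\in I_0\times\BC^\times$, and write $\CM(W)$ for the set of these sums. For a simple module $V$ put
\begin{equation}\label{eq:pairing}
\langle V,\mu\rangle=\sum_{(i,p)\in\mu}\operatorname{ord}_{z=p^{-1}}f_i^V(z),
\end{equation}
where pairs are counted with multiplicity and poles have negative order.

\begin{thm}\label{thm:pair}
Let $V,W$ be finite-dimensional simple modules with $V$ real. Then $V\otimes W$ is cyclic if and only if $\langle V,\mu\rangle\ge0$ for all $\mu\in\CM(W)$.
\end{thm}

Theorem \ref{thm:pairfull} below adds the case where $W$ is real, the equivalence with regularity of the $R$-matrix, and a $q$-character test for being real.

\begin{thm}\label{thm:multi}
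Let $V_1,\dots,V_n$ be finite-dimensional simple modules. Let $V'$ be the tensor product of the non-real ones, in the given order.
\begin{itemize}
\item[(1)] $V_1\otimes\dots\otimes V_n$ is cyclic if and only if $V'$ is cyclic and $V_i\otimes V_j$ is cyclic for all $i<j$ such that $V_i$ or $V_j$ is real.
\item[(2)] $V_1\otimes\dots\otimes V_n$ is simple if and only if $V'$ is simple and $V_i\otimes V_j$ is cyclic for all $i\ne j$ such that $V_i$ or $V_j$ is real.
\end{itemize}
In particular, if at most two factors are non-real, in any positions, then both properties can be tested on pairs.
\end{thm}

We do not obtain the full super analogue of \cite{H1,H2}. Whether pairwise cyclicity suffices when three or more factors are non-real is left open; see Remark \ref{rem:open}.

Several ideas in the proofs have non-graded precedents. Leading components of $\ell$-weight vectors are used in \cite{H1}. Diagonal entries of $R$-matrices were computed from $q$-characters by Frenkel--Mukhin \cite{FM}. The link between real modules and $R$-matrices is due to Kang--Kashiwara--Kim--Oh \cite{KKKO}. The inequality in Theorem \ref{thm:pair} resembles the vanishing of Cao's $F$-invariant for cluster algebras \cite{Cao}, and related criteria for Yangians appear in \cite{GW,KLLPW}. Our arguments use no Weyl group, crystal basis or universal $R$-matrix.

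Section \ref{sec:pre} fixes notation and introduces monomials. Section \ref{sec:common} shows that a failure of cyclicity produces a common monomial of two $q$-characters. Theorems \ref{thm:pair} and \ref{thm:multi} are proved in Section \ref{sec:real}, and Theorem \ref{thm:KR} in Section \ref{sec:KR}. Appendix \ref{sec:app} contains a coproduct computation.

\section{Preliminaries}\label{sec:pre}
In this section we recall what is needed about $U$ and its simple modules, in the conventions of \cite{Z2}.

\subsection{The quantum affine superalgebra}
Let $I=\{1,\dots,\kappa\}$. Put $d_j=1$ for $j\le M$, $d_j=-1$ for $j>M$, and $q_j=q^{d_j}$, so that $\sigma_i=d_1+\dots+d_i$. The weights $\epsilon_j$ satisfy $(\epsilon_i,\epsilon_j)=\delta_{ij}d_i$. The simple roots $\alpha_i=\epsilon_i-\epsilon_{i+1}$ define the usual partial order on weights.

The Hopf superalgebra $U=\bigoplus_\alpha U_\alpha$ is graded by the root lattice. It is generated by the coefficients of two matrices $S(z)=(s_{ij}(z))$ and $T(z)=(t_{ij}(z))$ subject to the RTT relations \cite[Definition 3.1]{Z2}. Their Gauss decompositions give series $K_j^\pm(z)$ and $X_i^\pm(z)=\sum_{n\in\BZ}X^\pm_{i,n}z^n$, for $j\in I$ and $i\in I_0$. We abbreviate
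\[
K_j=K_j^+,\qquad \psi_i^\pm=K_{i+1}^\pm (K_i^\pm)^{-1},\qquad \psi_i=\psi_i^+,\qquad F_i(z)=-\sum_{n>0}X^-_{i,n}z^n .
\]
Thus $F_i(z)$ is the $(i+1,i)$ entry of the lower unitriangular factor of $S(z)$.

By \cite[Theorem 3.5]{Z2}, the coefficients of $K_j^\pm$ and $X_i^\pm$ generate $U$. The $K_j^\pm$ commute with one another, and they commute with $X_i^\pm$ unless $j\in\{i,i+1\}$. Moreover, for $\epsilon=\pm$,
\begin{gather}
\begin{aligned}
K_i^\epsilon(z)X_i^\pm(w)&=\Big(\frac{q_iz-q_i^{-1}w}{z-w}\Big)^{\mp1}X_i^\pm(w)K_i^\epsilon(z),\\
K_{i+1}^\epsilon(z)X_i^\pm(w)&=\Big(\frac{q_{i+1}^{-1}z-q_{i+1}w}{z-w}\Big)^{\mp1}X_i^\pm(w)K_{i+1}^\epsilon(z),
\end{aligned}\label{eq:cartan}\\
[X_i^+(z),X_j^-(w)]=\delta_{ij}(q_i-q_i^{-1})\,\delta(z/w)\,\big(\psi_i^+(z)-\psi_i^-(w)\big).\label{eq:bracket}
\end{gather}

\begin{prop}\label{prop:coproduct}
Let $J=\sum_{\alpha>0}U_\alpha\otimes U$. Coefficientwise modulo $J$,
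\begin{gather*}
\Delta K_j(z)\equiv K_j(z)\otimes K_j(z),\qquad \Delta X^+_{i,n}\equiv 1\otimes X^+_{i,n},\\
\Delta F_i(z)\equiv F_i(z)\otimes1+\psi_i(z)\otimes F_i(z).
\end{gather*}
\end{prop}

The first two congruences are in \cite[Proposition 3.6]{Z2}, and the third is proved in Appendix \ref{sec:app}. Since $\Delta$ preserves weights, the omitted terms in $\Delta K_j$ and $\Delta F_i$ have a second factor of negative weight.

\subsection{Simple modules}\label{ss:modules}
From now on all modules are finite-dimensional and graded by weights. An \emph{$\ell$-weight} of a module is a joint generalized eigenvalue $\eta=(\eta_j(z))_{j\in I}$ of the $K_j(z)$.

We use the following standard facts; see \cite{Z1} and \cite[\S2]{Z3}. A simple module $V$ has a highest $\ell$-weight vector $v$, and is determined by the parity of $v$ and the eigenvalues of the $K_j^\pm(z)$ on it. It is spanned by products of the $X^-_{i,n}$ applied to $v$, and only multiples of $v$ are killed by all the $X^+_{i,n}$. The same statements hold for a lowest $\ell$-weight vector, with $X^+$ and $X^-$ exchanged.

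Let $\lambda_V$ be the $\ell$-weight of $v$. Then $f_i^V=\lambda_{V,i}/\lambda_{V,i+1}$ is a rational function, and $\psi_i^\pm(z)$ act on $v$ by the expansions of $1/f_i^V(z)$ at $0$ and $\infty$. Up to constants, the tuples $(f_i^V)$ that occur are as follows. For $i\neq M$, $f_i^V$ is any product of functions $\frac{1-za}{1-zaq_i^2}$. The function $f_M^V$ is any product of functions $\frac{1-za}{1-zb}$. Here $a,b\in\BC^\times$.

A \emph{product} means a finite, possibly empty, tensor product of simple modules. We take the highest vectors of the factors to be even; this does not affect submodules. For products $V,W$ we write $v,w$ for the tensor products of the highest vectors, and $\lambda_V,\lambda_W$ for their $\ell$-weights. Let $v^*$ be the linear form with $v^*(v)=1$ that kills the other weight spaces. If $V$ is cyclic, then $V=\BC v\oplus\sum_{i,n} X^-_{i,n}V$.

Let $V^*$ be the dual for which $V\otimes V^*\to\BC$ and $\BC\to V^*\otimes V$ are module maps. Then $(V\otimes W)^*\cong W^*\otimes V^*$, and
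\begin{equation}\label{eq:adj}
\begin{aligned}
\operatorname{Hom}_U(V\otimes W,S)&\cong\operatorname{Hom}_U(W,V^*\otimes S),\\
\operatorname{Hom}_U(S,W\otimes V)&\cong\operatorname{Hom}_U(S\otimes V^*,W).
\end{aligned}
\end{equation}
The vector $v^*$ spans the lowest weight space of $V^*$. Its $\ell$-weight is $\lambda_V^{-1}$, as one sees by applying $V\otimes V^*\to\BC$ to $K_j(z)(v\otimes v^*)=K_j(z)v\otimes K_j(z)v^*$.

For $t\in\BC^\times$, let $V_t$ be the pullback of $V$ by the Hopf automorphism $S(z)\mapsto S(tz)$, $T(z)\mapsto T(tz)$. The word \emph{generic} means ``for all but finitely many $t$''.

\subsection{Monomials}\label{ss:monomials}
Given a module $V$, let $\CX_i\subset\End V$ be the span of the $X^-_{i,n}$. By the coefficient of $z$ in \eqref{eq:cartan}, the shift $\mathsf s:X^-_{i,n}\mapsto X^-_{i,n+1}$ is the commutator with a fixed element of $U$. So $\mathsf s$ is a well-defined endomorphism of $\CX_i$. It is surjective, hence invertible. Therefore
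\[
F_i(z)=-z(1-z\mathsf s)^{-1}X^-_{i,1}
\]
acts on $V$ as a rational function whose Taylor coefficients span $\CX_i$. The generalized eigenspace $\CX_{i,p}$ of $\mathsf s$ for the eigenvalue $p\in\BC^\times$ is spanned by the coefficients of the principal part of $F_i(z)$ at $z=p^{-1}$.

Call a pair $(i,p)\in I_0\times\BC^\times$ a \emph{letter}, and a finite formal sum of letters a \emph{monomial}. Let $A_{i,p}^{-1}$ be the $I$-tuple whose components at $i$ and $i+1$ are
\[
\frac{q_i^{-1}-zpq_i}{1-zp}\qquad\text{and}\qquad\frac{q_{i+1}-zpq_{i+1}^{-1}}{1-zp},
\]
and whose other components are $1$. These tuples are multiplicatively independent, because $q$ has infinite order. Put $A^{\mu}=\prod_{(i,p)\in\mu}A_{i,p}$. By \eqref{eq:cartan}, $\CX_{i,p}$ maps the $\ell$-weight space of $\eta$ to that of $\eta A_{i,p}^{-1}$.

For a product $V$, let $V[\mu]$ be the $\ell$-weight space of $\lambda_VA^{-\mu}$. Define
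\[
\CM(V)=\{\mu: V[\mu]\neq0\},\qquad \CM^*(V)=\{\nu:\lambda_V^{-1}A^\nu\text{ is an $\ell$-weight of }V^*\}.
\]
Suppose that $V$ is simple. By \S\ref{ss:modules}, these monomials account for all the $\ell$-weights of $V$ and $V^*$. More precisely, $\mu\in\CM(V)$ if and only if
\begin{equation}\label{eq:word}
\CX_{i_1,p_1}\cdots\CX_{i_m,p_m}v\ne0
\end{equation}
for some ordering $(i_1,p_1),\dots,(i_m,p_m)$ of the letters of $\mu$. Similarly, $\nu\in\CM^*(V)$ if and only if
\begin{equation}\label{eq:coword}
v^*\in\CX_{i_1,p_1}\cdots\CX_{i_m,p_m}V^*
\end{equation}
for some ordering of the letters of $\nu$.

Since $\Delta K_j$ is triangular, for products $V,W$ we have
\begin{equation}\label{eq:mult}
\dim(V\otimes W)[\mu]=\sum_{\mu'+\mu''=\mu}\dim V[\mu']\,\dim W[\mu''].
\end{equation}
So $\CM(V\otimes W)=\CM(V)+\CM(W)$, and likewise for $\CM^*$. Passing from $V$ to $V_t$ replaces each letter $(i,p)$ by $(i,tp)$.

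\section{Common monomials and $R$-matrices}\label{sec:common}
In this section we restrict the possible simple quotients and submodules of a tensor product. No module is assumed to be real.

\subsection{Leading components}
\begin{lem}\label{lem:covector}
Let $V$ be a cyclic product and $W$ a module. Let $L\subset W$ be a weight-graded subspace, stable under the $K_j(z)$, such that $V\otimes L$ is stable under the $F_i(z)$. Let $\phi$ be a linear form on $V\otimes W$ such that
\[
\phi F_i(z)=0,\qquad \phi K_j(z)=\lambda_{V,j}(z)\eta_j(z)\,\phi\qquad(i\in I_0,\ j\in I).
\]
If $\phi(V\otimes L)\ne0$, then $\eta$ is an $\ell$-weight of $L$.
\end{lem}
\begin{proof}
Choose a minimal weight $\beta$ with $\phi(V\otimes L_\beta)\ne0$. Let $x\in V$ and $y\in L_\beta$. The coefficients of $F_i(z)(x\otimes y)-F_i(z)x\otimes y$ lie in $V\otimes L$. By Proposition \ref{prop:coproduct} their second factors have weight less than $\beta$, so $\phi$ kills them. Hence $\phi(F_i(z)x\otimes y)=0$.

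Since $V$ is cyclic, the form $y\mapsto\phi(v\otimes y)$ must be non-zero on $L_\beta$. As $K_j(z)(v\otimes y)=\lambda_{V,j}(z)\,v\otimes K_j(z)y$, this form is a joint eigenvector of the $K_j(z)$ with eigenvalue $\eta$.
\end{proof}

\begin{lem}\label{lem:vector}
Let $W$ be a module and $S$ a simple module. If $W\otimes S$ contains a highest $\ell$-weight vector $u$ of $\ell$-weight $\eta\lambda_S$, then $\eta$ is an $\ell$-weight of $W$.
\end{lem}
\begin{proof}
Choose a minimal weight $\beta$ such that the component $u_\beta\in W_\beta\otimes S$ of $u$ is non-zero. Elements of $J$ raise the weight of the first factor. So the $\beta$-component of $X^+_{i,n}u=0$ reads $(1\otimes X^+_{i,n})u_\beta=0$. Thus $u_\beta=y\otimes s$, where $s$ is the highest vector of $S$. The $\beta$-component of $K_j(z)u$ then gives $K_j(z)y=\eta_j(z)y$.
\end{proof}

\begin{prop}\label{prop:common}
Let $V,W$ be products. Let $S$ be a simple module with $\lambda_S=\lambda_V\lambda_WA^{-\mu}$.
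\begin{itemize}
\item[(1)] If $S$ is a quotient of $V\otimes W$ and $V$ is cyclic, then $\mu\in\CM(W)$.
\item[(2)] If $S$ is a quotient of $V\otimes W$ and $W$ is cyclic, then $\mu\in\CM^*(V)$.
\item[(3)] If $S\subset W\otimes V$ and $V,W$ are simple, then $\mu\in\CM^*(V)\cap\CM(W)$.
\end{itemize}
\end{prop}
\begin{proof}
For (1), apply Lemma \ref{lem:covector} with $L=W$ to the pullback of the form $s^*$ on $S$.

For (2), \eqref{eq:adj} gives a non-zero map $W\to V^*\otimes S$. It does not kill $w$, because $W$ is cyclic. By Lemma \ref{lem:vector}, $\lambda_W/\lambda_S=\lambda_V^{-1}A^\mu$ is an $\ell$-weight of $V^*$.

For (3), Lemma \ref{lem:vector} gives $\mu\in\CM(W)$. By \eqref{eq:adj} there is also a surjection $S\otimes V^*\to W$. Lemma \ref{lem:covector}, applied to the pullback of $w^*$, shows that $\lambda_W/\lambda_S$ is an $\ell$-weight of $V^*$.
\end{proof}

\begin{cor}\label{cor:common}
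Let $V,W$ be cyclic products with $\CM^*(V)\cap\CM(W)=\{0\}$. Then $V\otimes W$ is cyclic. If moreover $V,W$ are simple and $\CM^*(W)\cap\CM(V)=\{0\}$, then $V\otimes W$ and $W\otimes V$ are simple and isomorphic.
\end{cor}
\begin{proof}
If $V\otimes W$ is not cyclic, it has a simple quotient in which $v\otimes w$ maps to zero. This quotient has $\mu\neq0$, contrary to (1) and (2). Under the additional hypotheses, both tensor products are cyclic, and by (3) each of their simple submodules contains the highest vector. So both are simple, and they have the same highest $\ell$-weight.
\end{proof}

\subsection{Normalized $R$-matrices}
Let $V,W$ be simple. For generic $t$, the monomials of $V_t$ and $V_t^*$ share no letter with those of $W$ and $W^*$. By Corollary \ref{cor:common} there is then a unique isomorphism
\[
R_{V,W}(t):V_t\otimes W\longrightarrow W\otimes V_t,\qquad v\otimes w\longmapsto w\otimes v .
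\]

\begin{lem}\label{lem:R}
\begin{itemize}
\item[(1)] $R_{V,W}(t)$ is rational in $t$. If $V\otimes W$ is cyclic, then $R_{V,W}(t)$ is regular at $t=1$, and $R_{V,W}(1)$ is a module map.
\item[(2)] If a product $V_1\otimes\dots\otimes V_n$ of simple modules is cyclic, then so is every product obtained from it by omitting factors.
\end{itemize}
\end{lem}
\begin{proof}
(1) Suppose that $V_{t_0}\otimes W$ is cyclic. Choose $u_1,\dots,u_D\in U$ such that the vectors $u_l(v\otimes w)$ form a basis of it. Let $B(t)$ and $B'(t)$ be the matrices whose columns are the $u_l(v\otimes w)\in V_t\otimes W$ and the $u_l(w\otimes v)\in W\otimes V_t$. Their entries are Laurent polynomials in $t$, and $B(t_0)$ is invertible. Hence $R_{V,W}(t)=B'(t)B(t)^{-1}$ is rational and regular at $t_0$. Its value there is a module map by continuity.

(2) It suffices to omit one factor $V_m$. Let $V''$ be the product of the others. By the same determinant argument, the full product remains cyclic when $V_m$ is replaced by $(V_m)_t$ with $t$ generic. This factor can then be moved to the right by isomorphisms, so $V''\otimes(V_m)_t$ is cyclic. The submodule $Uv''\otimes(V_m)_t$ contains the highest vector. Hence $Uv''=V''$.
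\end{proof}

\section{Tensor products with real factors}\label{sec:real}
In this section we prove Theorems \ref{thm:pair} and \ref{thm:multi}. The main step is to compute the eigenvalues of two corner blocks of the $R$-matrix.

\subsection{Inequalities for monomials}
\begin{lem}\label{lem:twist}
Let $V$ be a module, $\tau\in\End V$, and $(i,p)$ a letter. Let $g(z)$ be a rational function that is regular and non-zero at $z_0=p^{-1}$. Suppose that $\tau F_i(z)-g(z)F_i(z)\tau$ is regular at $z_0$. Then $\CX_{i,p}$ maps the generalized $c$-eigenspace of $\tau$ into the generalized $g(z_0)c$-eigenspace.
\end{lem}
\begin{proof}
Let $\sum_{l=1}^mx_l(z-z_0)^{-l}$ be the principal part of $F_i(z)$ at $z_0$. The hypothesis gives
\[
\tau x_l=g(z_0)x_l\tau+\sum_{l'>l}c_{ll'}x_{l'}\tau
\]
for some scalars $c_{ll'}$. So the map $\BC^m\otimes V\to V$, $e_l\otimes y\mapsto x_ly$, intertwines $G\otimes\tau$ with $\tau$, where $G$ is triangular with all diagonal entries equal to $g(z_0)$.
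\end{proof}

\begin{prop}\label{prop:ineq}
Let $V,W$ be simple modules.
\begin{itemize}
\item[(1)] If $R_{V,W}(t)$ is regular at $t=1$, then $\langle V,\mu\rangle\ge0$ for all $\mu\in\CM(W)$, and $\langle W,\nu\rangle\le0$ for all $\nu\in\CM^*(V)$.
\item[(2)] If $V$ is real, then $\langle V,\mu\rangle>0$ for $0\ne\mu\in\CM(V)$, and $\langle V,\nu\rangle<0$ for $0\neq\nu\in\CM^*(V)$.
\end{itemize}
\end{prop}
\begin{proof}
Write $R=R_{V,W}(t)$ with $t$ generic.

\emph{The first block.} Put $P=(1\otimes v^*)R:V_t\otimes W\to W$, and define $\tau(t)\in\End W$ by $\tau(t)y=P(v\otimes y)$. This operator preserves weights and fixes $w$. The form $v^*$ kills the image of every element of negative weight. So Proposition \ref{prop:coproduct} gives $PF_i(z)=F_i(z)P$. It also gives
\[
F_i(z)(v\otimes y)=F_i(z)v\otimes y+f_i^V(tz)^{-1}\,v\otimes F_i(z)y .
\]
Applying $P$, we obtain
\[
\big(\tau(t)F_i(z)-f_i^V(tz)F_i(z)\tau(t)\big)y=-f_i^V(tz)\,P(F_i(z)v\otimes y).
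\]
For generic $t$, the right side is regular at each pole of $F_i(z)$ on $W$, and $f_i^V(tz)$ is regular and non-zero there. Let $\mu\in\CM(W)$. By \eqref{eq:word} and Lemma \ref{lem:twist},
\[
e_\mu(t)=\prod_{(i,p)\in\mu}f_i^V(t/p)
\]
is an eigenvalue of $\tau(t)$ on the weight space containing $W[\mu]$. The order of $e_\mu(t)$ at $t=1$ is $\langle V,\mu\rangle$.

\emph{The second block.} Let $R^*:V_t^*\otimes W^*\to W^*\otimes V_t^*$ be the transpose of $R$. View $w$ as a linear form on $W^*$, and define $\bar\tau(t)\in\End V^*$ by
\[
\bar\tau(t)x=(w\otimes1)R^*(x\otimes w^*).
\]
This operator preserves weights and fixes $v^*$. Elements of negative weight kill $w^*$, so $F_i(z)(x\otimes w^*)=F_i(z)x\otimes w^*$. The form $w$ kills the image of every element of positive weight, and $w\psi_i(z)=f_i^W(z)w$ on $W^*$. Proposition \ref{prop:coproduct} therefore gives
\[
\big(\bar\tau(t)F_i(z)-f_i^W(z)F_i(z)\bar\tau(t)\big)x=(wF_i(z)\otimes1)R^*(x\otimes w^*).
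\]
For generic $t$, the right side is regular at each pole of $F_i(z)$ on $V_t^*$, and $f_i^W(z)$ is regular and non-zero there. Let $\nu\in\CM^*(V)$. By \eqref{eq:coword} and Lemma \ref{lem:twist},
\[
\bar e_\nu(t)=\prod_{(i,p)\in\nu}f_i^W\big(1/(tp)\big)^{-1}
\]
is an eigenvalue of $\bar\tau(t)$ on the weight space of $V^*$ corresponding to $\nu$. Its order at $t=1$ is $-\langle W,\nu\rangle$.

\emph{Conclusion.} If $R$ is regular at $t=1$, the eigenvalues of both blocks stay bounded as $t\to1$. This proves (1).

Now let $W=V$ be real. By Lemma \ref{lem:R}, $R_{V,V}(1)$ exists. It is an endomorphism of the simple module $V\otimes V$ fixing $v\otimes v$, so it is the identity. Thus $\tau(1)y=v^*(y)v$ and $\bar\tau(1)x=x(v)v^*$. These operators vanish on all weight spaces other than $\BC v$ and $\BC v^*$. Hence $e_\mu(t)$ and $\bar e_\nu(t)$ tend to $0$ when $\mu,\nu\ne0$. This proves (2).
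\end{proof}

\subsection{Two factors}
The following statement contains Theorem \ref{thm:pair}.

\begin{thm}\label{thm:pairfull}
A simple module $V$ is real if and only if $\CM^*(V)\cap\CM(V)=\{0\}$. If $V,W$ are simple and at least one of them is real, then the following are equivalent:
\begin{itemize}
\item[(a)] $V\otimes W$ is cyclic;
\item[(b)] $R_{V,W}(t)$ is regular at $t=1$;
\item[(c)] $\CM^*(V)\cap\CM(W)=\{0\}$.
\end{itemize}
If $V$ is real, they are also equivalent to
\begin{itemize}
\item[(d)] $\langle V,\mu\rangle\ge0$ for all $\mu\in\CM(W)$.
\end{itemize}
If $W$ is real, they are also equivalent to
\begin{itemize}
\item[(d$'$)] $\langle W,\nu\rangle\le0$ for all $\nu\in\CM^*(V)$.
\end{itemize}
\end{thm}
\begin{proof}
The first assertion follows from Proposition \ref{prop:ineq}(2) and Corollary \ref{cor:common}. By Lemma \ref{lem:R}, (a) implies (b). By Proposition \ref{prop:ineq}(1), (b) implies both (d) and (d$'$). By Proposition \ref{prop:ineq}(2), (d) implies (c) if $V$ is real, and (d$'$) implies (c) if $W$ is real. Finally, (c) implies (a) by Corollary \ref{cor:common}.
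\end{proof}

\subsection{Proof of Theorem \ref{thm:multi}}
The conditions in (1) are necessary by Lemma \ref{lem:R}(2). Their sufficiency follows from the next proposition, by inserting the real factors one at a time.

\begin{prop}\label{prop:insert}
Let $V=V_1\otimes\dots\otimes V_{m-1}$ and $W=V_{m+1}\otimes\dots\otimes V_n$ be products of simple modules $V_i$, and let $Y$ be a real simple module. Suppose that $V\otimes W$, the $V_i\otimes Y$ for $i<m$, and the $Y\otimes V_j$ for $j>m$ are all cyclic. Then $V\otimes Y\otimes W$ is cyclic.
\end{prop}
\begin{proof}
By Lemma \ref{lem:R}(2), $V$ and $W$ are cyclic. The function $\langle Y,\cdot\rangle$ is additive. So Proposition \ref{prop:ineq} gives
\begin{equation}\label{eq:signs}
\langle Y,\cdot\rangle\ \text{ is }\
\begin{cases}
\le0\ \text{ on }\CM^*(V),& >0\ \text{ on }\CM(Y)\setminus\{0\},\\
\ge0\ \text{ on }\CM(W),& <0\ \text{ on }\CM^*(Y)\setminus\{0\}.
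\end{cases}
\end{equation}
By Corollary \ref{cor:common}, $V\otimes Y$ and $Y\otimes W$ are cyclic.

Suppose that $V\otimes Y\otimes W$ is not cyclic. It then has a simple quotient $S$ with $\lambda_S=\lambda_V\lambda_Y\lambda_WA^{-\mu}$ and $\mu\ne0$. Let $\phi$ be the pullback of $s^*$. Proposition \ref{prop:common}(1), applied to $(V\otimes Y)\otimes W$, gives $\mu\in\CM(W)$. Part (2), applied to $V\otimes(Y\otimes W)$, gives $\mu\in\CM^*(V)$. Hence $\langle Y,\mu\rangle=0$.

By \eqref{eq:signs}, a decomposition $\mu=\mu'+\mu''$ with $\mu'\in\CM(Y)$ and $\mu''\in\CM(W)$ must have $\mu'=0$. So \eqref{eq:mult} yields
\begin{equation}\label{eq:dim}
\dim(Y\otimes W)[\mu]=\dim W[\mu].
\end{equation}

Let $y$ be the highest vector of $Y$. Composing the maps $R_{Y,V_j}(1)$ gives a module map $R:Y\otimes W\to W\otimes Y$ with $R(y\otimes w)=w\otimes y$. Put $P=(1\otimes y^*)R:Y\otimes W\to W$. By Proposition \ref{prop:coproduct},
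\[
PF_i(z)=F_i(z)P,\qquad PK_j(z)=\lambda_{Y,j}(z)K_j(z)P .
\]
Since $W$ is cyclic, $P$ is surjective. It therefore maps $(Y\otimes W)[\mu]$ onto $W[\mu]$. By \eqref{eq:dim}, the kernel $L$ of $P$ meets $(Y\otimes W)[\mu]$ trivially.

The surjection $1\otimes P:V\otimes Y\otimes W\to V\otimes W$ is the module map $1\otimes R$ followed by $1\otimes1\otimes y^*$. So it also commutes with the $F_i(z)$, and its kernel $V\otimes L$ is stable under them. As $\lambda_Y\lambda_WA^{-\mu}$ is not an $\ell$-weight of $L$, Lemma \ref{lem:covector} shows that $\phi(V\otimes L)=0$.

Thus $\phi$ descends to a non-zero linear form on $V\otimes W$. This form kills the images of the $F_i(z)$. It also kills $v\otimes w$, because $\mu\ne0$. This contradicts the cyclicity of $V\otimes W$.
\end{proof}

We turn to (2). Suppose that $V_1\otimes\dots\otimes V_n$ is simple. Every reordering of it has the same dimension and has a subquotient with the same highest $\ell$-weight. So every reordering is simple. A block of consecutive factors in a simple product is simple. Hence the conditions in (2) are necessary.

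Conversely, assume these conditions and use induction on the number of real factors. Let $Y$ be a real factor. By Theorem \ref{thm:pairfull} and Corollary \ref{cor:common}, $Y$ commutes with each other factor up to isomorphism. So the product is isomorphic to $Y\otimes W$, where $W$ is the product of the other factors and is simple by induction. By additivity, $\langle Y,\cdot\rangle$ is non-negative on $\CM(W)$ and non-positive on $\CM^*(W)$. Proposition \ref{prop:ineq}(2) and Corollary \ref{cor:common} now show that $Y\otimes W$ is simple. \hfill$\Box$

\begin{rem}\label{rem:open}
For arbitrary simple modules, pairwise cyclicity is necessary by Lemma \ref{lem:R}(2). The condition $\CM^*(V_i)\cap\CM(V_j)=\{0\}$ for all $i<j$ is sufficient. Indeed, by induction we may assume that $V_1\otimes\dots\otimes V_{n-1}$ and $V_2\otimes\dots\otimes V_n$ are cyclic. Proposition \ref{prop:common} then places the monomial of any simple quotient in $\CM^*(V_1)\cap\CM(V_n)$. We do not know whether pairwise cyclicity alone is sufficient when three or more factors are non-real.
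\end{rem}

\section{Tensor products of Kirillov--Reshetikhin modules}\label{sec:KR}
In this section we describe the monomials of Kirillov--Reshetikhin modules one node at a time, and deduce Theorem \ref{thm:KR}. Tableau formulas for their $q$-characters are known \cite{Z4}. We derive the part that we need, so that all levels are covered in one convention.

\subsection{First letters}
\begin{lem}\label{lem:first}
Let $W=\KR^{(s)}(a,b)$. Every non-zero element of $\CM(W)$ contains the letter $(s,a)$. Every non-zero element of $\CM^*(W)$ contains the letter $(s,b)$.
\end{lem}
\begin{proof}
By \eqref{eq:bracket}, the poles in $\BC^\times$ of $X^+_{i,m}F_i(z)w$ are poles of $1/f_i^W$. As $W$ is simple, no non-zero coefficient of a principal part of $F_i(z)w$ is killed by all the $X^+_{i,m}$. So $\CX_{i,p}w\ne0$ forces $(i,p)=(s,a)$. Now use \eqref{eq:word}.

In $W^*$, the weight space lying $\alpha_i$ above the lowest one is spanned by the $X^+_{i,m}w^*$. By \eqref{eq:bracket}, the poles in $\BC^\times$ of $F_i(z)X^+_{i,m}w^*$ are poles of $f_i^W$. So $w^*\in\CX_{i,p}W^*$ forces $(i,p)=(s,b)$. Now use \eqref{eq:coword}.
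\end{proof}

\subsection{Monomials at one node}
The \emph{$r$-part} of a monomial is the sum of its letters of the form $(r,p)$. The box in row $i$ and column $j$ of a Young diagram has \emph{content} $j-i$.

\begin{prop}\label{prop:young}
Let $W=\KR^{(s)}(a,b)$ be a Kirillov--Reshetikhin module of level $k$. Let $r\in I_0$, and put $\gamma=aq^{2(\sigma_s-\sigma_{r\vee s})}$. There is a Young diagram $\Gamma$, whose set of contents is $C_{rs}\cap C(k)$, such that the $r$-parts of the elements of $\CM(W)$ are exactly the sums
\[
\sum_{(i,j)\in\rho}\big(r,\gamma q^{2(j-i)}\big),\qquad \rho\subset\Gamma\text{ a Young diagram}.
\]
\end{prop}
\begin{proof}
\emph{Case 1: $0<k<\infty$, so that $s\le M$.} One-dimensional factors do not change $\CM(W)$. We may therefore take for $W$ the simple $U_q(\Glie)$-module $L(\Lambda)$, where $\Lambda$ is the rectangle with $s$ rows and $k$ columns, with $s_{ij}(z)$ acting as $s_{ij}-zb\,t_{ij}$ \cite[\S5]{Z2}. Here a diagram $\nu$ with at most $M$ rows stands for the highest weight $\sum_i\nu_i\epsilon_i$.

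By \cite{BKK}, the character of $L(\nu)$ is the generating function of the semistandard tableaux of shape $\nu$. In these tableaux the entries increase weakly along rows and columns, entries $\le M$ are not repeated in a column, and entries $>M$ are not repeated in a row. Restrict $W$ to the subalgebra generated by the $s_{ij}(z),t_{ij}(z)$ with $i,j\le r$. By the character formula, its composition factors are the evaluation modules $L(\nu)$ of this subalgebra, where $\nu$ runs over the shapes formed by the entries $\le r$ in tableaux of shape $\Lambda$. The highest vector $w$ belongs to the shape $\nu_0$ consisting of the first $r\wedge s$ rows of $\Lambda$, and every $\nu$ is contained in $\nu_0$.

Introduce
\[
D(z)=\prod_{j=1}^rK_j\big(zq^{2\sigma_j-1-d_j}\big)^{d_j},\qquad g(p)=q^{-1}\frac{1-zp}{1-zpq^{-2}} .
\]
Multiplying an $\ell$-weight by $A_{i,p}^{-1}$ multiplies the $i$-th factor of this expression by $g(pq^{2\sigma_i})$, and the $(i+1)$-th factor by the inverse of that. So a letter $(i,p)$ leaves the eigenvalue of $D(z)$ unchanged if $i\ne r$, and multiplies it by $g(pq^{2\sigma_r})$ if $i=r$.

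In particular, $D(z)$ has a single eigenvalue on each composition factor $L(\nu)$. On the highest vector of that factor, $K_j(z)$ acts by $q^{\nu_j}-zbq^{-\nu_j}$, where $\nu_j=0$ beyond the last row. By telescoping along the rows, the eigenvalue of $D(z)$ is
\[
\prod_{(i,j)\in\nu}g\big(bq^{2(i-j)}\big)^{-1}
\]
times a function independent of $\nu$. The functions $g(p)$ are multiplicatively independent. Hence the $r$-parts are exactly the sums
\[
\sum_{(i,j)\in\nu_0\setminus\nu}\big(r,bq^{2(i-j-\sigma_r)}\big).
\]
Rotate $\nu_0\setminus\nu$ through $180$ degrees to obtain a Young diagram $\rho$ inside the $(r\wedge s)\times k$ rectangle. We have $b=aq^{2k}$ and $(r\wedge s)-\sigma_r=\sigma_s-\sigma_{r\vee s}$. So the box $(i,j)$ of $\rho$ carries the letter $(r,\gamma q^{2(j-i)})$.

It remains to see which $\rho$ occur. Every $\nu\subset\nu_0$ can be filled with entries $\le r$. So the only condition is that $\Lambda\setminus\nu$ can be filled with the entries $>r$. Among these, $e=\max(M-r,0)$ are even and $o=\kappa-\max(r,M)\geq1$ are odd. After rotation, $\Lambda\setminus\nu$ consists of $s-(r\wedge s)$ full rows followed by $\rho$. By the hook condition \cite{BR}, which does not depend on the ordering of the entries, a filling exists if and only if this diagram avoids the box $(e+1,o+1)$. Equivalently, $\rho$ avoids the box
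\[
\big(\max(M-(r\vee s),0)+1,\ o+1\big).
\]
Let $\Gamma$ be the largest diagram in the rectangle that avoids this box. Its first column has length $r\wedge s$. Its first row has length $k$ if $r\vee s<M$, and $\min(k,\kappa-(r\vee s))$ otherwise. So its set of contents is $C_{rs}\cap C(k)$.

\emph{Case 2: $k=\infty$, so that $s=M$.} We compare with large finite levels, in the spirit of \cite{HJ}. Put $W_l=\KR^{(M)}(a,aq^{2l})$ for $l>0$. Up to one-dimensional factors, $W$ is a subquotient of $W_l\otimes\KR^{(M)}(aq^{2l},b)$. By Lemma \ref{lem:first}, the non-zero monomials of the second factor contain $(M,aq^{2l})$. For large $l$ this letter occurs in no monomial of $W$. Hence $\CM(W)\subset\CM(W_l)$.

Likewise, $W_l$ is a subquotient of $W\otimes\KR^{(M)}(b,aq^{2l})$. The non-zero monomials of the second factor contain $(M,b)$. By Case 1 this letter occurs in no monomial of $W_l$, since $b\notin aq^{2\BZ}$. Hence $\CM(W)=\CM(W_l)$ for large $l$. For $l\ge N$ we have $C_{rM}\cap C(l)=C_{rM}$, so Case 1 gives the claim.

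\emph{Case 3: $k<0$, so that $s\ge M$.} Put $\widehat X_i^\pm(z)=X_i^\pm(zq^{\sigma_i})$ and $\widehat\psi_i^\pm(z)=\psi_i^\pm(zq^{\sigma_i})$. Relations \eqref{eq:cartan} give
\[
\widehat\psi_i^\epsilon(z)\widehat X_j^\pm(w)=\Big(\frac{q^{(\alpha_i,\alpha_j)}w-z}{w-q^{(\alpha_i,\alpha_j)}z}\Big)^{\mp1}\widehat X_j^\pm(w)\widehat\psi_i^\epsilon(z),
\]
and \eqref{eq:bracket} keeps its form. Consider the superalgebra defined by these two families of relations and the commutativity of the $\widehat\psi_i^\pm$. It has a unique simple highest weight module with given highest weight. Every simple $U$-module restricts to such a module, and by \eqref{eq:word} the restriction determines its monomials.

Now replace $(M,N,q,i)$ by $(N,M,q^{-1},\kappa-i)$. This preserves the parities of the nodes and the numbers $q^{(\alpha_i,\alpha_j)}$. It therefore preserves the above relations, after the $\widehat X_i^+$ are rescaled by constants. For the new algebra, the analogue of $\sigma_{\kappa-i}$ is $\sigma_i-M+N$. So, after an overall spectral shift, the substitution
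\[
(i,p)\longmapsto(\kappa-i,\,pq^{2\sigma_i})
\]
identifies $\CM(W)$ with the set of monomials of the module $\KR^{(\kappa-s)}(aq^{2\sigma_s},bq^{2\sigma_s})$ over the new algebra. That module has level $-k>0$ with respect to $q^{-1}$, so Case 1 applies to it.

At the node $\kappa-r$, Case 1 assigns to a box of content $c$ the parameter $aq^{2\sigma_{r\wedge s}}q^{-2c}$. Undoing the substitution gives $\gamma q^{-2c}$, because $\sigma_{r\wedge s}-\sigma_r=\sigma_s-\sigma_{r\vee s}$. The sets $C_{\kappa-r,\kappa-s}$ and $C(-k)$ for the new algebra are $-C_{rs}$ and $-C(k)$. Transposing all the diagrams finishes the proof.
\end{proof}

\begin{cor}\label{cor:real}
Every Kirillov--Reshetikhin module is real.
\end{cor}
\begin{proof}
Let $W=\KR^{(s)}(a,b)$ have level $k$. Proposition \ref{prop:young} with $r=s$ shows that the letters at the node $s$ in $\CM(W)$ have the form $(s,aq^{2c})$ with $c\in C(k)$. None of them is $(s,b)$. By Lemma \ref{lem:first}, $\CM^*(W)\cap\CM(W)=\{0\}$. Now apply Theorem \ref{thm:pairfull}.
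\end{proof}

\subsection{Proof of Theorem \ref{thm:KR}}
By Corollary \ref{cor:real} and Theorem \ref{thm:multi}, it suffices to decide when $V\otimes W$ is cyclic, for $V=\KR^{(r)}(a,b)$ of level $k$ and $W=\KR^{(s)}(a',b')$ of level $k'$. Let $\gamma=a'q^{2(\sigma_s-\sigma_{r\vee s})}$ and $\Gamma$ be as in Proposition \ref{prop:young} for $W$ and the node $r$.

By \eqref{eq:pairing}, $\langle V,\mu\rangle$ is the multiplicity of $(r,a)$ in $\mu$ minus the multiplicity of $(r,b)$. By Theorem \ref{thm:pair}, $V\otimes W$ fails to be cyclic exactly when some $\rho\subset\Gamma$ has more boxes with letter $(r,b)$ than with letter $(r,a)$. This requires
\[
b=\gamma q^{2c}\qquad\text{for some }c\in C_{rs}\cap C(k').
\]
Assume that this holds. If $k$ is finite, the letter $(r,a)$ corresponds to the content $c-k$. If $k=\infty$, it corresponds to no content.

Suppose that $c\notin C(k)$. Then $k$ is finite and $c-k$ lies weakly between $0$ and $c$. In every Young diagram, the diagonal of content $c-k$ is then at least as long as that of content $c$. So $V\otimes W$ is cyclic.

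Suppose that $c\in C(k)$. Let $\rho\subset\Gamma$ be the single row or column running from the box $(1,1)$ to a box of content $c$. Its contents are the integers weakly between $0$ and $c$, and $c-k$ is not among them. So $\rho$ contains the letter $(r,b)$ but not $(r,a)$, and $V\otimes W$ is not cyclic.

Thus $V\otimes W$ fails to be cyclic if and only if $b=\gamma q^{2c}$ for some $c\in C_{rs}\cap C(k)\cap C(k')$. This is the negation of \eqref{eq:main}. \hfill$\Box$

\appendix
\section{The coproduct of $F_i(z)$}\label{sec:app}
We prove the last congruence of Proposition \ref{prop:coproduct}. Write the Gauss decomposition as $S(z)=FKE$, with $F$ lower unitriangular, $K$ diagonal and $E$ upper unitriangular. Since $S(0)$ is upper triangular, $F(0)=1$. Use one prime for a matrix placed in the first factor of $U\otimes U$, and two primes for the second. The coproduct is then
\[
\Delta S(z)=F'K'(E'F'')K''E'' .
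\]

The entries of $E'F''$ are power series over the subalgebra $\mathcal B=\sum_{\alpha\ge0}U_\alpha\otimes U$, in which $J$ is an ideal. The constant term of $E'F''$ is upper unitriangular. So there is a Gauss decomposition $E'F''=\widetilde F\widetilde K\widetilde E$ over $\mathcal B[[z]]$. Modulo $J$ we have $E'\equiv1$, and uniqueness of the decomposition gives $\widetilde F\equiv F''$. Next,
\[
\Delta S(z)=\big(F'K'\widetilde FK'^{-1}\big)\big(K'\widetilde KK''\big)\big(K''^{-1}\widetilde EK''E''\big)
\]
is a Gauss decomposition, so $\Delta F=F'K'\widetilde FK'^{-1}$. Its $(i+1,i)$ entry is
\[
F_i(z)\otimes1+(K_{i+1}(z)\otimes1)\,\widetilde F_{i+1,i}\,(K_i(z)^{-1}\otimes1).
\]
Modulo $J$ this equals $F_i(z)\otimes1+\psi_i(z)\otimes F_i(z)$. \hfill$\Box$

\begin{thebibliography}{KLLPW}
\bibitem[BKK]{BKK} G.~Benkart, S.-J.~Kang and M.~Kashiwara, \emph{Crystal bases for the quantum superalgebra $U_q(\mathfrak{gl}(m,n))$}, J. Amer. Math. Soc. 13 (2000), 295--331.
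\bibitem[BR]{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987), 118--175.
\bibitem[Cao]{Cao} P.~Cao, \emph{F-invariant in cluster algebras}, arXiv:2306.11438.
\bibitem[Ch]{Ch} V.~Chari, \emph{Braid group actions and tensor products}, Int. Math. Res. Not. 2002, 357--382.
\bibitem[FM]{FM} E.~Frenkel and E.~Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. 216 (2001), 23--57.
\bibitem[FLZ]{FLZ} V.~Futorny, Z.~Li and J.~Zhang, \emph{Irreducibility of the tensor product of Yangian $\mathrm Y(\mathfrak{gl}_{m|n})$ evaluation modules}, arXiv:2607.24334.
\bibitem[GW]{GW} S.~Gautam and C.~Wendlandt, \emph{Poles of finite-dimensional representations of Yangians}, Selecta Math. 29 (2023).
\bibitem[GM]{GM} M.~Gurevich and A.~M\'inguez, \emph{Cyclic representations of general linear $p$-adic groups}, arXiv:2006.04118.
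\bibitem[H1]{H1} D.~Hernandez, \emph{Simple tensor products}, Invent. Math. 181 (2010), 649--675.
\bibitem[H2]{H2} D.~Hernandez, \emph{Cyclicity and $R$-matrices}, Selecta Math. 25 (2019), arXiv:1710.05756.
\bibitem[HJ]{HJ} D.~Hernandez and M.~Jimbo, \emph{Asymptotic representations and Drinfeld rational fractions}, Compos. Math. 148 (2012), 1593--1623.
\bibitem[KLLPW]{KLLPW} J.~Kamnitzer, A.~Labelle, A.~Leroux-Lapierre, T.~Pinet and A.~Weekes, \emph{Category $\mathcal O$ for truncated shifted Yangians and the bi-infinite Bott--Samelson variety}, arXiv:2607.04480.
\bibitem[KKKO]{KKKO} S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. 151 (2015), 377--396.
\bibitem[Ka]{Ka} M.~Kashiwara, \emph{On level-zero representations of quantized affine algebras}, Duke Math. J. 112 (2002), 117--175.
\bibitem[KL]{KL} J.-H.~Kwon and S.-M.~Lee, \emph{Super duality for quantum affine algebras of type $A$}, arXiv:2010.06508.
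\bibitem[Lee]{Lee} S.-M.~Lee, \emph{On the theory of $q$-characters for quantum affine superalgebras of type $A$}, arXiv:2512.15897.
\bibitem[Z1]{Z1} H.~Zhang, \emph{Representations of quantum affine superalgebras}, Math. Z. 278 (2014), 663--703.
\bibitem[Z2]{Z2} H.~Zhang, \emph{RTT realization of quantum affine superalgebras and tensor products}, Int. Math. Res. Not. 2016, arXiv:1407.7001.
\bibitem[Z3]{Z3} H.~Zhang, \emph{Fundamental representations of quantum affine superalgebras and $R$-matrices}, Transform. Groups 22 (2017), arXiv:1506.06093.
\bibitem[Z4]{Z4} H.~Zhang, \emph{Length-two representations of quantum affine superalgebras and Baxter operators}, Comm. Math. Phys. 358 (2018), arXiv:1612.09476.
\end{thebibliography}
\end{document}
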